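\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Problem}[Thm]{Problem}
\newtheorem{Remk}[Thm]{Remark}

\begin{document}

\title{On tangent cones of higher secant varieties of Veronese embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n$, $k$ and $d\ge 2k-1$ we describe the irreducible components of the tangent cone to the $k$-th secant variety of $v_d(\PP^n)$ at every point of rank $m<k$. The component found by Ciliberto and Russo is the only one if $n\le3$ or $k-m\le13$, and there are others if $n\ge7$ and $k-m\ge14$. For surfaces we treat every singular point and give a closed formula for its multiplicity. The results hold for any $(2k-1)$-jet ample embedding of a smooth variety.
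\end{abstract}

\keywords{secant variety, tangent cone, multiplicity, Veronese embedding}
\maketitle
\tableofcontents

\section{Introduction}

Let $X\subset\PP W$ be a smooth irreducible complex projective variety of dimension $n$, embedded by a line bundle $L$ with $W=H^0(X,L)^\vee$. Its \textit{$k$-th secant variety} $\sigma_k=\sigma_k(X)$ is the closure of the union of the spans of $k$ points of $X$. The guiding example is the Veronese variety $v_d(\PP^n)$, for which $\sigma_k$ consists of the forms of degree $d$ and border rank at most $k$.

Unless it fills $\PP W$, the variety $\sigma_k$ is singular along $\sigma_{k-1}$. Han \cite{Han} found the whole singular locus of $\sigma_3(v_d(\PP^n))$ and asked for a general theory. Furukawa and Han \cite{FH} exhibited further singular points for larger $k$. When $L$ is $(2k-1)$-very ample, Choi, Lacini, Park and Sheridan \cite{CLPS} proved that $\Sing(\sigma_k)=\sigma_{k-1}$ exactly for $n\le3$ or $k\le5$ (see also \cite{BK}). They also showed that $\sigma_k$ is normal and Du Bois if $L$ is sufficiently positive and $n\le2$ or $k\le3$.

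These results do not give the first invariants of a singular point, namely its tangent cone and its multiplicity. For a smooth point $f$ of $\sigma_m$ with $m<k$, let $J_f$ be the join of $\sigma_{k-m}$ with the tangent space to $\sigma_m$ at $f$. Extending Terracini's lemma, Ciliberto and Russo \cite[Theorem 3.1]{CR} showed that for general $f$ the variety $J_f$ is a component of the tangent cone to $\sigma_k$, so that
\begin{equation}\label{CRineq}
\mult_f\sigma_k\ \ge\ \deg J_f~.
\end{equation}

\begin{Problem}\label{prob}
Find all components of the tangent cone to $\sigma_k$ along $\sigma_m$. Decide when equality holds in \eqref{CRineq}, and compute the multiplicity.
\end{Problem}

For curves of large degree, Ein, Niu and Park \cite{ENP} proved that the tangent cone is $J_f$, as a scheme and at every point. Here we treat arbitrary $n$ and $k$. Theorem \ref{main} expresses the components at a point of rank $m$ in terms of certain families of local Gorenstein algebras which depend only on $n$. Theorem \ref{irred} shows that the pattern for curves persists in all dimensions up to $k-m=13$, and that it breaks at $k-m=14$. Theorem \ref{formula} completes the solution of Problem \ref{prob} for surfaces. Figure \ref{table} summarizes the outcome.

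Two points are left open. We do not decide whether extra components occur for $n=4,5,6$, and we do not study embedded components.

\section{Tangent cones of $\sigma_k(X)$}

We assume that $L$ is \defi{$(2k-1)$-jet ample}: the map $H^0(L)\to\bigoplus_i L\otimes\OO_X/\mm_{p_i}^{s_i}$ is onto for distinct points $p_i$ whenever $\sum s_i\le 2k$. For $v_d(\PP^n)$ this means $d\ge2k-1$.

We work with affine cones. Let $\Sigma_j\subset W$ be the cone over $\sigma_j$, with $\Sigma_0=\{0\}$, and let $C_f\subset W$ be the tangent cone to $\Sigma_k$ at $f$. Then $\mult_f\sigma_k=\deg C_f$ and $J_f=\overline{T_f\Sigma_m+\Sigma_{k-m}}$.

For $p\in X$ let $D_p$ be the space of linear functionals on the stalk $L_p$ which kill $\mm_p^sL_p$ for some $s$, and put $D=\bigoplus_pD_p$. A finite scheme $Z\subset X$ has a span $\spn Z=(L\otimes\OO_Z)^\vee\subset D$. We use the same letters for elements of $D$ and their images in $W$.

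We say that $Z$ is \defi{the scheme of $f$} if $f$ lies in $\spn Z$ but not in the span of a proper subscheme. If moreover $Z$ is a local complete intersection of length $m\le k$, we call $f$ an \defi{lci point of length $m$}. The points of \defi{rank $m$} are those with $Z$ reduced. For $n\le2$ all finite schemes are smoothable and the Gorenstein ones are lci, so every point of $\Sigma_m\setminus\Sigma_{m-1}$ is an lci point of length $m$.

Now consider the trivial line bundle on $\CC^n$. Let $P_\ell$ be the union of the spans of all smoothable schemes of length $\ell$ supported at the origin. This is a closed cone of finite dimension. We will see that $\dim P_{j+1}\le(n+1)j$ for $j\ge1$.

A \defi{block of size $j$} is an irreducible component of $P_{j+1}$ of dimension exactly $(n+1)j$. Local analytic coordinates at $p\in X$ and a trivialization of $L$ carry $P_\ell$ and a block $E$ to subsets $P_\ell(p)$ and $E(p)$ of $D_p$. They do not depend on these choices, which form a connected family. The only block of size $1$ is $P_2$, and $P_2(p)$ is the affine tangent space to $X$ at $p$. Blocks of size at least $2$ are called \defi{exceptional}.

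\begin{Thm}[Components of the tangent cone]\label{main}
Let $f$ have rank $m$, where $1\le m<k$, and let $p_1,\dots,p_m$ be its points. The irreducible components of $C_f$ are exactly the varieties
\[\overline{E_1(p_1)+\cdots+E_m(p_m)+\Sigma_j}~,\]
where $E_i$ is a block of size $k_i$, $j\ge0$ and $k_1+\cdots+k_m+j=k$. Different choices of $(E_1,\dots,E_m)$ give different components.
\end{Thm}

\begin{Thm}[Irreducibility]\label{irred}
Let $f$ be an lci point of length $m$, where $1\le m<k$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $f$ has rank $m$, and $n\le3$ or $k-m\le13$;
\item[(b)] $n\le2$ or $k-m=1$.
\end{itemize}
Then $C_f$ is generically reduced with support $J_f$. In particular $\mult_f\sigma_k=\deg J_f$. This number equals the multiplicity of $\sigma_k$ at a general point of $\sigma_m$.

If $n\ge7$ and $k-m\ge14$, then at every point of rank $m$ the cone $C_f$ has at least $\sum_{0\le i\le (k-m)/14}\binom mi$ components, and \eqref{CRineq} is strict.
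\end{Thm}

\begin{Thm}[Multiplicities for surfaces]\label{formula}
Let $X$ be a surface with canonical class $K$, and put
\[a=L\cdot K-2K^2,\qquad b=(L-K)^2+3\chi(\OO_X),\qquad c=\chi(L)~.\]
For $1\le m<k$, the multiplicity of $\sigma_k$ at every point of $\sigma_m\setminus\sigma_{m-1}$ is the coefficient of $z^{k-m}$ in
\[\frac{(1-w)^a\,(1-2w)^{b-8m}\,(1-2w+2w^2)^m}{(1-6w+6w^2)^{c-3m}}~,\qquad\text{where}\quad z=\frac{w(1-w)(1-2w)^4}{(1-6w+6w^2)^3}~.\]
\end{Thm}

\begin{figure}[htb]
\[
\begin{array}{|l|c|c|c|}
\hline
\mathbf{(n,\,k-m)}&\textbf{Points of }\sigma_m\setminus\sigma_{m-1}&\textbf{Tangent cone}&\textbf{Reference}\\ \hline
(1,\ \ge1)&\text{all}&J_f&\text{\cite{ENP}}\\ \hline
(2,\ \ge1)&\text{all}&J_f&\text{Thms. \ref{irred}, \ref{formula}}\\ \hline
(3,\ \ge1)&\text{rank }m&J_f&\text{Thm. \ref{irred}}\\ \hline
(\ge4,\ \le13)&\text{rank }m&J_f&\text{Thm. \ref{irred}}\\ \hline
(4\text{ to }6,\ \ge14)&\text{rank }m&\text{irreducibility open}&\text{Thm. \ref{main}}\\ \hline
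(\ge7,\ \ge14)&\text{rank }m&\text{reducible}&\text{Thms. \ref{main}, \ref{irred}}\\ \hline
\end{array}
\]
\caption{Tangent cones of $\sigma_k$, as cycles.}\label{table}
\end{figure}

\subsection{Preliminaries}

The \defi{weight} of $g\in D_p$ is the least $s\ge0$ such that $g$ kills $\mm_p^sL_p$. The weight of an element of $D$ is the sum of the weights of its local parts. Jet ampleness says that
\begin{equation}\label{inj}
\text{an element of $D$ of weight at most $2k$ which vanishes in $W$ is zero.}
\end{equation}
The weight of an element of $\spn Z$ is at most the length of $Z$. So $\spn Z$ embeds in $W$ when this length is at most $2k$; that is, $L$ is $(2k-1)$-very ample.

Terracini's lemma and \eqref{inj} give $\dim\Sigma_k=(n+1)k$. Therefore \textit{every irreducible component of $C_f$ has dimension $(n+1)k$.}

As a scheme, $C_f$ is the fiber over $\tau=0$ of the variety
\[\Gamma_k=\overline{\{(\tau,h)\in\CC^*\times W\mid f+\tau h\in\Sigma_k\}}\subset\CC\times W~.\]
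Let $Z$ be the scheme of $f$, of length $m\le k$. Write $f=\sum f_p$, and let $m_p$ and $I_p$ be the length and the ideal of $Z$ at $p$. Let $\Gamma_k^\circ\subset\Gamma_k$ be the subset where $\tau\ne0$ and $f+\tau h$ lies in the span of $k$ distinct points outside $Z$. It is dense in the Euclidean topology.

Consider a sequence $(\tau_\nu,h_\nu)\to(0,g)$ in $\Gamma_k^\circ$. After passing to a subsequence, the $k$ points of $f+\tau_\nu h_\nu$ converge. Let $k_p$ of them tend to $p$, and let $f_{\nu,p}$ be their contribution to $f+\tau_\nu h_\nu$.

\begin{Lem}\label{split}
After passing to a further subsequence, the following hold.
\begin{enumerate}
\item The limits $g_p=\lim(f_{\nu,p}-f_p)/\tau_\nu$ exist and $g=\sum g_p$. Moreover $g_p\in\spn{U_p}$ for a scheme $U_p$ of length $k_p+m_p$ supported at $p$, which is smoothable if $m_p\le1$.
\item We have $k_p\ge m_p$.
\item With $L$ trivialized at $p$, the form $(u,v)\mapsto g_p(uv)$ on $I_p$ has rank at most $k_p-m_p$.
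\end{enumerate}
\end{Lem}

\begin{proof}
Let $Y_{\nu,p}$ be the set of points tending to $p$, and put $U_{\nu,p}=Y_{\nu,p}\cup Z_p$. We may assume that these converge in the Hilbert schemes to $Y_p$ and $U_p$. The total length of the $U_p$ is $k+m\le 2k$. Hence $\spn{U_{\nu,p}}\to\spn{U_p}$ in the Grassmannian of $W$, and the sum of the $\spn{U_p}$ is direct. So the components of $h_\nu$ in $\bigoplus_p\spn{U_{\nu,p}}$ converge, which proves (1).

This convergence takes place in the dual of the tautological bundle of the Hilbert scheme. It can therefore be tested on any section of $L$ defined near $p$.

By (1) we have $f_{\nu,p}\to f_p$, so $f_p\in\spn{Y_p}$. The minimality of $Z$ gives $Z_p\subset Y_p$, and (2) follows.

Let $u\in I_{Y_p}$ and $v\in I_p$. In a fixed finite-dimensional space of functions we can choose $u_\nu\to u$ with $u_\nu$ vanishing on $Y_{\nu,p}$. Both $f_{\nu,p}$ and $f_p$ kill $u_\nu v$, so $g_p(uv)=0$. As $I_p/I_{Y_p}$ has length $k_p-m_p$, we get (3).
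\end{proof}

We recall the Embedding Theorem of \cite{CLPS}. Suppose $L$ is $(2m-1)$-very ample. Then the bundle of spans over the smoothable component of the Hilbert scheme of $m$ points maps isomorphically onto $\sigma_m$ away from the spans of schemes of length less than $m$.

By \eqref{inj}, an lci point $f$ of length $m$ lies in no such span. Its scheme $Z$ is smoothable and unobstructed, so $\Sigma_m$ is smooth at $f$. Lemma \ref{split}(3) with $k=m$ shows that $T_f\Sigma_m$ lies in the span of the scheme $V(I_Z^2)$. This scheme has length $(n+1)m$, so
\begin{equation}\label{tangent}
T_f\Sigma_m=\spn{V(I_Z^2)}~.
\end{equation}
The elements of this space have weight at most $2m$.

\begin{Prop}\label{reduced}
If $f$ is an lci point of length $m<k$, then $J_f$ is a component of $C_f$, and $C_f$ is generically reduced along it.
\end{Prop}

\begin{proof}
Put $j=k-m$. For $p\in Z$ write $I_p=(u_1,\dots,u_n)$, and let $g'_p\in D_p$ be a functional with annihilator $(u_1^2,u_2,\dots,u_n)$. Then $g'=\sum g'_p$ lies in $T_f\Sigma_m$, and $g'_p$ has weight at most $2m_p$. Choose nonzero $w_1,\dots,w_j\in\Sigma_1$ over distinct points $q_i\notin Z$, and put $g=g'+\sum w_i$. Consider
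\[\Phi\colon\Gamma_m\times(\Sigma_1)^j\to\Gamma_k,\qquad(\tau,h,y_1,\dots,y_j)\mapsto\Big(\tau,\ h+\sum y_i\Big)~.\]
At $\xi=(0,g',w_1,\dots,w_j)$ the source is smooth over the $\tau$-line. By \eqref{inj} and \eqref{tangent}, $\Phi$ is an immersion at $\xi$.

Take any sequence in $\Gamma_k^\circ$ tending to $(0,g)$, and apply Lemma \ref{split}. Since $2m_p\le k_p+m_p$, the element $\sum g_p-g'-\sum w_i$ of $D$ has weight at most $k+m+j=2k$. So it is zero, and $k_{q_i}\ge1$ for all $i$. Counting points, we get $k_{q_i}=1$ for all $i$ and $k_p=m_p$ at every other point. Thus a subsequence lifts under $\Phi$ to a sequence tending to $\xi$.

As $\Gamma_k^\circ$ is dense, the image of any compact neighborhood of $\xi$ is a neighborhood of $(0,g)$ in $\Gamma_k$. Hence $\Gamma_k$ is smooth over the $\tau$-line at $(0,g)$. Near $g$, its fiber $C_f$ is smooth and coincides with $J_f$.
\end{proof}

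\subsection{Outline for the proof of the main theorems}

Theorem \ref{main} is proved in Subsection \ref{sect_rank} and Theorem \ref{formula} in Subsection \ref{sect_surf}. Here we derive Theorem \ref{irred} from the results in between.

\begin{proof}[Proof of Theorem \ref{irred}]
The blocks in Theorem \ref{main} have size at most $k-m+1$. In case (a), Theorem \ref{blocks} shows that none of them is exceptional, so $C_f$ has support $J_f$. In case (b) the same holds by Theorem \ref{lci}. Proposition \ref{reduced} gives generic reducedness.

Let $\mu$ be the multiplicity at a general point of $\sigma_m$. Upper semicontinuity gives $\mult_f\sigma_k\ge\mu$. Take general points $f_\nu\to f$ of $\Sigma_m$. They also satisfy (a) or (b), so $\deg J_{f_\nu}=\mu$. Since $\Sigma_m$ is smooth at $f$, the tangent spaces converge, and any limit of the cycles $J_{f_\nu}$ has $J_f$ as a component. Hence $\mult_f\sigma_k=\deg J_f\le\mu$.

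For $n\ge7$, Theorem \ref{blocks} provides a block of size $15$. If $14i\le k-m$, we may place it at any $i$ of the $m$ points and use the block of size $1$ at the others. These choices give distinct components, and $i=0$ gives $J_f$.
\end{proof}

\subsection{Points of rank $m$}\label{sect_rank}

\begin{Lem}\label{dimP}
For $j\ge1$ we have $\dim P_{j+1}\le(n+1)j$.
\end{Lem}

\begin{proof}
Use a Veronese embedding of $\PP^n$ of large degree. The sets $P_{j+1}(p)\setminus\{0\}$ are pairwise disjoint, lie in $\Sigma_{j+1}$, and miss its general point. So $\dim P_{j+1}+n\le(n+1)(j+1)-1$.
\end{proof}

The next lemma turns a collision of $j+1$ points into a tangent direction to $\Sigma_j$.

\begin{Lem}\label{pole}
Let $v\in\Sigma_1$ be a nonzero vector over $p$, and let $g\in P_{j+1}(p)\setminus P_1(p)$. For every sequence $\tau_\nu\to0$ in $\CC^*$ there are $h_\nu\to g$ in $W$ with $v+\tau_\nu h_\nu\in\Sigma_j$.
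\end{Lem}

\begin{proof}
Choose coordinates centered at $p$. Write $\delta_x$ for evaluation at $x$, with $L$ trivialized so that $v=\delta_0$. Smoothing a scheme whose span contains $g$, we find holomorphic arcs $x_i(t)\to0$ and meromorphic functions $c_i(t)$ such that
\[g(t)=\sum_{i=0}^jc_i(t)\,\delta_{x_i(t)}\longrightarrow g\qquad(t\to0)\]
in the dual tautological bundle. Since $g$ is not a multiple of $\delta_0$, some coefficient has a pole, say $c_0$.

Translations act continuously on this bundle. So we may translate all the points by $-x_0(t)$ without changing the limit, and assume $x_0(t)=0$. Putting $\tau(t)=-1/c_0(t)$, we obtain
\[v+\tau(t)g(t)=\tau(t)\sum_{i=1}^jc_i(t)\,\delta_{x_i(t)}\in\Sigma_j~.\]
The function $\tau(t)$ is holomorphic and nonconstant with $\tau(0)=0$. Hence for large $\nu$ we have $\tau_\nu=\tau(t_\nu)$ with $t_\nu\to0$, and we take $h_\nu=g(t_\nu)$.
\end{proof}

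\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{split}, $C_f$ is covered by the finitely many sets
\[P_{k_1+1}(p_1)+\cdots+P_{k_m+1}(p_m)+\Sigma_j,\qquad k_i\ge1,\quad \sum k_i+j=k~.\]
Lemma \ref{dimP} bounds the dimension of the $i$-th summand by $(n+1)k_i$, and every component of $C_f$ has dimension $(n+1)k$. So every component has the stated form.

Conversely, write $f=\sum v_i$ with $v_i$ over $p_i$. Take general $g_i\in E_i(p_i)$ and $h\in\Sigma_j$, and fix a sequence $\tau_\nu\to0$. Lemma \ref{pole} gives $h_{i,\nu}\to g_i$ with $v_i+\tau_\nu h_{i,\nu}\in\Sigma_{k_i}$. Then $f+\tau_\nu(\sum h_{i,\nu}+h)\in\Sigma_k$, so $\sum g_i+h\in C_f$.

It remains to see that these sums have dimension $(n+1)k$ and are distinct. Suppose that $\sum g_i+h=\sum g'_i+h'$ in $W$, where $g_i$ and $g_i'$ lie in blocks of sizes $k_i$ and $k'_i$, and where $h$ and $h'$ lie in spans of $j$ and $j'$ points other than the $p_i$. The difference of the two sides in $D$ has weight at most
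\[\sum_i\big(\max(k_i,k_i')+1\big)+j+j'\ \le\ \sum_i(k_i+k_i')+j+j'=2k~.\]
By \eqref{inj} we get $g_i=g'_i$ and $h=h'$, which proves both claims.
\end{proof}

\subsection{Exceptional blocks}

\begin{Thm}\label{blocks}
There is no exceptional block if $n\le3$, and there is none of size at most $14$ for any $n$. For $n\ge7$ there is a block of size $15$.
\end{Thm}

Put $R=\CC[[x_1,\dots,x_n]]$. A nonzero functional $g$ on $R$ killing a power of the maximal ideal has an \defi{apolar algebra} $A=R/g^\perp$, where $g^\perp=\{u\mid g(uR)=0\}$. This algebra is local and Gorenstein. Let $G_\ell$ be the set of $g$ for which $A$ has length $\ell$. Then $P_\ell\setminus\{0\}\subset G_1\cup\dots\cup G_\ell$, with $\dim G_1=1$ and $\dim G_2=n+1$. So the first sentence of Theorem \ref{blocks} follows from the inequality
\begin{equation}\label{Gbound}
\dim G_\ell<(n+1)(\ell-1)\qquad\text{if $\ell\ge3$, and $n\le3$ or $\ell\le15$.}
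\end{equation}

If $A$ has embedding dimension $e$, then $e$ of the variables generate it. To give $g$ is then to give its restriction to these variables, together with arbitrary images of the other $n-e$ variables in the maximal ideal of $A$. Each extra variable thus adds $\ell-1$ to both sides of \eqref{Gbound}. \textit{For algebras of embedding dimension $e$ we may therefore use any $n\ge e$.}

\subsubsection{Embedding dimension at most three}

Take $n=3$ and $\ell\ge3$. Let $Z$ be a Gorenstein scheme of length $\ell$ at the origin. By \cite{BE}, its local ideal is generated by the submaximal Pfaffians of a skew matrix $M$ of size $2t+1\ge3$, whose entries are polynomials vanishing at $0$.

After linear changes of coordinates and of basis, we may assume that the upper left $3\times3$ block of $\frac{\partial M}{\partial x_3}(0)$ is zero. For $t=1$ this is possible because $Z$ is not reduced. For $t\ge2$ it is possible because every skew form on $\CC^{2t+1}$ has an isotropic subspace of dimension $t+1$.

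Let $M'$ be the block diagonal skew matrix whose first block is $3\times3$ with entries $x_1,x_2,x_3^2$, and whose second block is constant and invertible. Put $M_\tau=(1-\tau)M+\tau M'$.

For $\tau\ne0$ the lower right block of $M_\tau$ is invertible at $0$. The local Pfaffian ideal is then generated by the three entries of the Schur complement, which agree with those of the upper left block to first order. So this ideal lies in $(x_1,x_2,x_3^2)$. Equality holds for $\tau=1$, and hence for all but finitely many $\tau$.

Pfaffian ideals of codimension three are perfect, so for small $\tau$ we obtain a flat deformation of $Z$ near the origin. Thus $Z$ lies in the closure of the set $H$ of Gorenstein schemes of length $\ell$ having a connected component of length $2$, but $Z\notin H$.

Finite Gorenstein schemes in $\CC^3$ are smoothable \cite{KM}, so $\dim H\le5+3(\ell-2)=3\ell-1$. The schemes $Z$ and their translates therefore form a set of dimension at most $3\ell-2$. Removing the translations and adding the choice of $g\in\spn Z$, we get $\dim G_\ell\le4\ell-5$, as required.

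\subsubsection{Length at most fifteen}

We use induction on $\ell$, and may assume that $A$ has embedding dimension $n\ge4$. We write $\mm$ for the maximal ideals of both $R$ and $A$, and put $\mathfrak a=(0:\mm^2)\subset A$. By Gorenstein duality, $\dim\mathfrak a=n+1$ and $(0:\mathfrak a)=\mm^2$.

Suppose first that $\mathfrak a\not\subset\mm^2$. We split off a square, as in \cite{CJN}. Since $\mathfrak a^2\neq0$, there is $y\in\mathfrak a$ with $y^2\ne0$. Adding a socle element and rescaling, we arrange that $g(y)=0$ and $g(y^2)=2$. The kernel $\mm'$ of multiplication by $y$ on $\mm$ contains $\mm^2$, and $\mm=\mm'\oplus\CC y$. Write $x_i=x_i'+c_iy$ accordingly. Then
\[g(u)=g\big(u(x')\big)+\Big(\sum c_i\partial_i\Big)^2u\,(0)\qquad(u\in R)~.\]
The first term factors through the algebra $\CC\oplus\mm'$ of length $\ell-1$. By induction, such $g$ form a set of dimension at most $(n+1)(\ell-2)+n$, which gives \eqref{Gbound}.

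Now suppose that $\mathfrak a\subset\mm^2$, and put $\rho=\dim\mm^2/\mathfrak a=\ell-2n-2$. As $\ell\le15$, the possibilities are
\[n=4,\ \rho\le5;\qquad n=5,\ \rho\le3;\qquad n=6,\ \rho\le1~.\]
Let $s$ be the socle degree and let $J\subset R$ be the preimage of $\mathfrak a$. Then $J$ is the kernel of the form $g(uv)$ on $\mm^2$, which has rank $\rho$. A tangent vector to a family of forms of constant rank vanishes on the kernel; this is the conormal space computation used in \cite{Han}. So a tangent vector to a family of $g$ with constant $\rho$ and $s$ kills $J^2+\mm^{s+1}$. The dimension of the family is at most the colength of this ideal at a general member.

Let $J_0$ be the generic initial ideal of the ideal of lowest forms of $J$. Let $h$ be the number of monomials of degree between $4$ and $s$ outside $J_0^2$. The colength above is at most $\binom{n+3}3+h$. For $n=4,5,6$ the number $(n+1)(2n+1)-\binom{n+3}{3}$ equals $10,10,7$. So it suffices to prove that
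\begin{equation}\label{hbound}
h\le(n+1)\rho+9\quad(n=4,5),\qquad h\le7\rho+6\quad(n=6)~.
\end{equation}

If $\rho=0$, then $s=3$ and $h=0$. Otherwise let $\Delta$ be the set of the $\rho$ monomials in $\mm^2\setminus J_0$. Its top degree is $s-2$. Since $J_0$ is strongly stable, we can number the variables so that $\Delta$ is closed under lowering the index of a variable.

\medskip
Case (i): $x_2^2\notin\Delta$. Then $\Delta=\{x_1^\alpha x_i\mid1\le \alpha\le\lambda_i\}$ for a partition $\lambda_1\ge\dots\ge\lambda_n\ge0$ of $\rho$, and $s=\lambda_1+3$. Consider the monomials $x_1^\alpha\mu$ counted by $h$, where $\mu$ is a monomial in $x_2,\dots,x_n$.
\begin{itemize}
\item Those with $\deg\mu\le1$ number at most $n\lambda_1$.
\item If $\mu=x_ix_j$, then $2\le \alpha\le\lambda_i+\lambda_j+1$. These number at most $n(\rho-\lambda_1)$.
\item If $\mu=x_ix_jx_l$ with $i\le j\le l$, then $1\le \alpha\le\lambda_l$.
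\item There are none with $\deg\mu\ge4$.
\end{itemize}
Hence $h\le n\rho+S(\lambda)$, where $S(\lambda)=\sum_l\binom l2\lambda_l$. In our range, $S=10$ for $(1,1,1,1)$ and $(2,1,1,1)$, and $S\le5$ otherwise. So $S\le\rho+6$, and \eqref{hbound} holds.

\medskip
Case (ii): $x_2^2\in\Delta$. Then $\rho\ge3$ and $n\le5$. If $\Delta$ consists of five quadrics, then $n=s=4$. In that case $x_4^4\in J_0^2$, so $h\le34=5\rho+9$.

Otherwise $x_2x_3$ and $x_1x_4$ are not in $\Delta$. Neither is $x_1x_2^2$, which would force $\rho\ge6$. So $J_1=J_0+(x_2^2)$ is as in Case (i), with the same $s$ and with a partition $\lambda$ of $\rho-1$ into at most three parts. Here $S(\lambda)\le4$ for $n=4$, and $S(\lambda)=1$ for $n=5$.

A monomial in $J_1^2\setminus J_0^2$ has the form $x_2^2\gamma$ with $\gamma\in J_1$. As $x_2^2\mm\subset J_0$, either $\gamma=x_ix_2^2$ for some $i$, or $\gamma$ is one of the $\binom{n+1}2$ minimal generators of $J_1$. The $\binom{n-1}2$ generators $x_ix_j$ with $i,j\ge3$ cannot occur, since $(x_2x_i)(x_2x_j)\in J_0^2$. This leaves at most $3n-1$ monomials, so
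\[h\le n(\rho-1)+S(\lambda)+3n-1~.\]
For $n=4$ this is at most $4\rho+11$. For $n=5$ we have $\rho=3$, and it equals $25$. This proves \eqref{hbound}, and with it \eqref{Gbound}.

\subsubsection{A block of size fifteen}

For $n=7$ the functionals killing $\mm^4$ form a vector space of dimension $120=8\cdot15$. The apolar algebra of a general one has Hilbert function $(1,7,7,1)$. Bertone, Cioffi and Roggero \cite{BCR} proved that all Gorenstein algebras with this Hilbert function are smoothable. So this space lies in $P_{16}$, and it is a block by Lemma \ref{dimP}.

For $n>7$ the same algebras give a subset of $P_{16}$ of dimension $120+15(n-7)=15(n+1)$. The proof of Theorem \ref{blocks} is complete.\qed

\begin{Remk}
In particular, for $d\ge29$ the third osculating space of $v_d(\PP^7)$ at any of its points is a component of the tangent cone to $\sigma_{15}$ there.
\end{Remk}

\subsection{Points with non-reduced scheme}

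\begin{Thm}\label{lci}
Let $f$ be an lci point of length $m<k$. If $n\le2$ or $k=m+1$, then $C_f$ has support $J_f$.
\end{Thm}

\begin{proof}
Fix a point $p$ of the scheme $Z$ of $f$. Consider the $g_p\in D_p$ of weight at most $2k$ for which the form $g_p(uv)$ on $I_p$ has rank $\rho$. Let $K_\rho$ be the set of their restrictions to $I_p^2$. We claim that
\begin{equation}\label{Kbound}
\dim K_\rho<(n+1)\rho\qquad\text{for }1\le\rho\le k-m~.
\end{equation}

The quotient of $I_p$ by the kernel of the form is an $\OO_p$-module with a nondegenerate symmetric form. Choose an orthonormal basis of it. The local coordinates then act by commuting nilpotent symmetric matrices $M_1,\dots,M_n$, and the $n$ generators of $I_p$ give $n$ vectors in $\CC^\rho$.

These data determine $g_p$ on $I_p^2$. Different bases give different data, because the vectors generate the module. Writing $\mathcal N$ for the variety of such tuples of matrices, we get
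\[\dim K_\rho\le\dim\mathcal N+n\rho-\tbinom\rho2~.\]
So we need $\dim\mathcal N<\binom{\rho+1}2$. For $\rho=1$ the variety $\mathcal N$ is a point, which settles the case $k=m+1$.

For $n\le2$ we use a standard orbit count (compare \cite{Bu}). Similar complex symmetric matrices are orthogonally similar, so the nilpotent ones form finitely many $\mathrm O(\rho)$-orbits. This settles $n=1$.

Let $n=2$ and let $M_1$ lie in an orbit of dimension $r$. The symmetric matrices commuting with $M_1$ form the orthogonal complement of $[\mathfrak{so}_\rho,M_1]$ for the trace form. This space has dimension $\binom{\rho+1}2-r$ and contains the identity, so its nilpotent elements form a proper subvariety. This proves \eqref{Kbound}.

By Lemma \ref{split}, any $g\in C_f$ is a sum $\sum_{p\in Z}g_p+h$, where $h\in\Sigma_j$, the form of $g_p$ on $I_p$ has rank $\rho_p$, and $j+\sum\rho_p\le k-m$. By \eqref{tangent} and \eqref{Kbound}, the sums with some $\rho_p>0$ form a set of dimension less than $(n+1)k$. They cannot be dense in any component of $C_f$. The remaining sums lie in $J_f$.
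\end{proof}

\begin{Remk}
For $n=3$ the conclusion of Theorem \ref{irred} does not extend to all smooth points of $\sigma_m$. Let $f\in D_p$ be the functional $\partial_1^2+\partial_2^2+\partial_3^2$, so that $m=5$, and take $k=6$. Here $I_Z^2=\mm_p^4$ has colength $20$, and \eqref{tangent} still holds. Hence $\deg J_f=L^3-64$. By Corollary \ref{next} below and semicontinuity, however, $\mult_f\sigma_6\ge L^3-40$.
\end{Remk}

\subsection{Multiplicities: $n=2$ case}\label{sect_surf}

In this subsection $L$ is at first any line bundle on a smooth projective surface $X$. Let $L^{[r]}$ be the tautological bundle on the Hilbert scheme $X^{[r]}$, and write $s(E)=c(E^\vee)^{-1}$.

Fix distinct points $p_1,\dots,p_m$. Let $H_{m,j}\subset X^{[2m+j]}$ be the closure of the set of schemes consisting of a point of length $2$ at each $p_i$ and $j$ further reduced points. Put
\[N_{m,j}=\int_{H_{m,j}}s\big(L^{[2m+j]}\big)~.\]
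If $L^{[2m+j]}$ is globally generated, the bundle of projective spans over $H_{m,j}$ maps to $\PP W$. It has dimension $3(m+j)-1$, and its image cycle has degree $N_{m,j}$.

Write $Q=1-6w+6w^2$. Lehn's formula, conjectured in \cite{Le} and proved in \cite{Vo,MOP}, states in the notation of Theorem \ref{formula} that
\begin{equation}\label{lehn}
\sum_jN_{0,j}z^j=(1-w)^a(1-2w)^bQ^{-c}~.
\end{equation}

\begin{Lem}\label{univ}
There is a power series $B(z)$, independent of $X$, $L$ and $m$, such that
\[\sum_jN_{m,j}z^j=B(z)^m\sum_jN_{0,j}z^j~.\]
\end{Lem}

\begin{proof}
We use Nakajima's operators, as in \cite{Le}. The space $\bigoplus_rH^*(X^{[r]},\mathbb Q)$ is the free supercommutative algebra on the classes $\qq_i(\alpha)$, and
\[[H_{m,j}]=\qq_2(\pt)^m\,\qq_1(1)^j/j!~.\]
For even $\alpha$, the Poincar\'e adjoint of multiplication by $\qq_i(\alpha)$ is a derivation. It sends $\qq_{i'}(\beta)$ to $\pm i\,\delta_{ii'}\int\alpha\beta$, with a sign depending only on $i$. Let $\partial_1$ and $\partial_2$ be the adjoints of $\qq_1(1)$ and $\qq_2(\pt)$.

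For a partition $\lambda$, let $\qq_\lambda(\theta)$ be the product $\qq_{\lambda_1}\qq_{\lambda_2}\cdots$ applied to the diagonal push-forward of $\theta$. By \cite[Theorem 3.2]{BN},
\[\sum_rs(L^{[r]})=e^\Theta,\qquad\Theta=\sum_\lambda\qq_\lambda(\theta_\lambda)~,\]
where the $\theta_\lambda$ are universal polynomials in $c_1(L)$, $K$ and $c_2(X)$.

The class $\pt\cdot\theta_\lambda$ is a universal multiple of $\pt$. So $\partial_2\Theta$ is a universal series in the $\qq_i(\pt)$, and $\partial_2^2\Theta=0$. Hence $\partial_2^me^\Theta=(\partial_2\Theta)^me^\Theta$.

Let $\varepsilon$ be the ring homomorphism which applies $e^{z\partial_1}$ and then takes the component with $r=0$. We obtain
\[\sum_jN_{m,j}z^j=\varepsilon(\partial_2^me^\Theta)=\varepsilon(\partial_2\Theta)^m\,\varepsilon(e^\Theta)~,\]
and $B=\varepsilon(\partial_2\Theta)$ is universal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
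By Theorem \ref{irred} it suffices to compute $\deg J_f$ for $f$ of rank $m$. Since $2m+(k-m)\le2k$, the bundle of spans over $H_{m,k-m}$ maps onto $\PP J_f$. This map is birational by the uniqueness shown at the end of the proof of Theorem \ref{main}. So the multiplicity is $N_{m,k-m}$, and it remains to find $B$. Put
\[t=\frac{w(1-w)}Q,\quad\text{so that}\quad1+2t=\frac{(1-2w)^2}Q,\quad1+6t=\frac1Q,\quad z=t(1+2t)^2~.\]
We claim that
\begin{equation}\label{B}
B=\frac{1+4t}{(1+2t)^4}=\frac{(1-2w+2w^2)\,Q^3}{(1-2w)^8}~.
\end{equation}
For $L$ sufficiently ample, $N_{1,0}=1$ is the degree of a tangent plane, and $N_{1,1}=L^2-4$ is the degree of a tangential projection of $X$. Thus $B=1-4z+\cdots$, in agreement with \eqref{B}.

For $j\ge2$ we follow Voisin's vanishing method \cite{Vo}. Take a K3 surface with Picard group $\mathbb ZL$, where $L$ is ample and $L^2=6j$. Then $h^0(L)=c=3j+2$. On such a surface $L$ is $r$-very ample as soon as $L^2\ge4r$ \cite[Theorem 1.1]{Kn}. So $L^{[j+2]}$ is globally generated.

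The bundle of spans over $H_{1,j}$ has dimension $3j+2$ and maps to $\PP^{3j+1}$. Hence $N_{1,j}=0$. By Lemma \ref{univ}, this determines the $j$-th coefficient of $B$ from the lower ones.

It remains to check that \eqref{B} satisfies the same relations. On this K3 surface, \eqref{lehn} equals $(1+2t)^{c+1}/(1+6t)$. Since $dz=(1+2t)(1+6t)\,dt$, the coefficient of $z^j$ in its product with \eqref{B} is
\[\operatorname*{Res}_{t=0}\frac{(1+2t)^{c-2j-4}(1+4t)}{t^{j+1}}\,dt=[t^j]\,(1+2t)^{j-2}(1+4t)=0~.\]
This proves \eqref{B}. The theorem now follows from \eqref{lehn} and Lemma \ref{univ}.
\end{proof}

\subsection{Tangent cones of $\sigma_3(v_d(\PP^n))$}

We close with the general singular point in any dimension and with the variety studied in \cite{Han}.

\begin{Coro}\label{next}
At every lci point of length $k-1$, the multiplicity of $\sigma_k$ is $L^n-2^n(k-1)$.
\end{Coro}

\begin{proof}
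By Theorem \ref{irred} we may take $Z$ reduced. Then $J_f$ is a cone over the image of $X$ under $|L\otimes I_Z^2|$. By jet ampleness, $L\otimes I_Z^2$ is globally generated and separates the points outside $Z$. So the image has degree $L^n-2^n(k-1)$.
\end{proof}

\begin{Coro}
Let $d\ge5$ and $n\ge2$. At every singular point $f$ of $\sigma_3(v_d(\PP^n))$, the tangent cone is generically reduced with support $J_f$. The multiplicity is $d^n-2^{n+1}$ at every point of $\sigma_2\setminus\sigma_1$. For $n=2$ it is $\frac12(d^4-18d^2+15d+42)$ along the Veronese surface.
\end{Coro}

\begin{proof}
The singular locus is $\sigma_2$ by \cite[Theorem 2.1]{Han}, and schemes of length at most $2$ are lci. So Theorem \ref{irred} and Corollary \ref{next} give the first two assertions. For the last one, expand $B=1-4z+24z^2+\cdots$, and use $N_{0,1}=d^2$ and $N_{0,2}=\frac12(d^4-10d^2+15d-6)$.
\end{proof}

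\end{document}
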